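# Generalized symmetry classification of a twelve-parameter class of discrete equations with no restriction on the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garifullin and Yamilov classified the polylinear equations on the square that belong to a twelve-parameter class and have a five-point generalized symmetry. We solve this problem for symmetries of arbitrary order. Apart from linear and monomial equations, exactly eight families have symmetries in both directions and no first integrals. Two of them are infinite series in which the minimal order of a symmetry is unbounded, and we determine that order. We also prove the absence of first integrals of every order, which was left open in the original classification. The main tool is a theorem, valid for all polylinear equations without first integrals, that derives a form of singularity confinement from a single symmetry.

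## 1. Introduction

We denote the values of a field at the vertices of an elementary square by
$$x=u_{n,m},\qquad y=u_{n+1,m},\qquad x'=u_{n,m+1},\qquad y'=u_{n+1,m+1},$$
and study autonomous equations
$$F(x,y,x',y')=0 \tag{1}$$
with $F$ polylinear. The condition $F_{yy'}=0$ selects the twelve-parameter class
$$A(x,x')\,y'+B(x,x')\,y+C(x,x')=0, \tag{2}$$
where $A,B,C$ are arbitrary linear combinations of $xx',x,x',1$.

Garifullin and Yamilov [1] listed the equations (2) of sine-Gordon type, that is, those with generalized symmetries and without first integrals. Their theorem has two restrictions. The symmetry must have order one in each direction. Also, first integrals are excluded only when they involve at most five points, or three for one of the equations.

The first restriction loses integrable equations. One example was found in [1] and studied in [2]. Two more are due to Scimiterna, Hay and Levi [3]. A series labelled by roots of unity was introduced in [4], where its symmetries in the difficult direction were investigated up to order three. The closest classification beyond order one is [6], which finds the equations (1) compatible with known lists of second order flows. We know of no classification of the class (2) in which the order is left free.

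Here we remove both restrictions. The usual integrability conditions [7, 8, 10] depend on the order of the symmetry, so we replace them by a condition that does not. It is a version of the singularity confinement test of Grammaticos, Ramani and Papageorgiou [11], and we prove that it is necessary.

Section 2 contains the definitions and the general statements. The classification theorem is formulated in Section 3.1. Sections 3.2 and 3.3 reduce the class to eight families. Section 3.4 treats their first integrals and Section 3.5 their symmetries.

## 2. Theory

### 2.1. Definitions and restrictions

All quantities are complex. Equation (1) is *nondegenerate* if it can be written as $y'=f(x,y,x')$ with $f_xf_yf_{x'}\not\equiv0$. Then $F$ is irreducible, and the two values on an edge are related by a Möbius map depending on the opposite edge.

A *row* consists of the values with fixed $m$, and a *column* of those with fixed $n$. One row and one column serve as independent variables. The shifts of $n$ and $m$ are $T_1$ and $T_2$, and a prime also denotes $T_2$. Functions are germs of analytic functions at a generic solution. We do not assume that they are rational.

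A *generalized symmetry* is a flow
$$\frac{d}{dt}u_{n,m}=G_{n,m}(u_{n-K_-,m},\dots,u_{n+K_+,m};\ u_{n,m-L_-},\dots,u_{n,m+L_+}) \tag{3}$$
such that, on solutions of (1),
$$G_{n+1,m+1}=f_y\,G_{n+1,m}+f_x\,G_{n,m}+f_{x'}\,G_{n,m+1}. \tag{4}$$
Its *orders* $K_\pm,L_\pm$ are the least nonnegative integers that serve for all $n,m$. Thus an extreme variable need only be present at some lattice site. In [1] all four orders equal one, and the extreme variables are present at every site.

A *first integral in the $n$-direction* is a sequence of nonconstant functions $W_m(u_{0,m},\dots,u_{k,m})$ with $W_{m+1}=W_m$ on solutions. First integrals in the $m$-direction are defined by using columns. If $W$ is a nonconstant function of a row and $W'$ is a fixed Möbius function of $W$, then $W$ yields a first integral.

**List 1 (properties used in the classification).**

1. Equation (2) is nondegenerate.
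2. It has a symmetry (3) with $K_\pm\ge1$ and $L_\pm\ge1$.
3. It has no first integrals in either direction.
4. It is not linear, and no affine change of $u$ brings it to the form $y'=\kappa y(xx')^{\pm1}$, which is linear in $\log u$.

### 2.2. Method of classification

The first lemma uses the annihilation operators of Habibullin [9], see also [10].

**Lemma 1.** *Suppose that (1) has no first integrals in the $n$-direction. Let $J_m$ be vector functions of the variables $u_{i,m+j}$, with $i,j$ bounded independently of $m$. Suppose that $J_{m+1}=\mathcal A J_m$, where $\mathcal A$ is an invertible autonomous matrix, rational in the rows $m$ and $m+1$.*

*Then $J_m$ depends only on row $m$, and all the $J_m$ solve one system $dJ=\Omega J$, where $\Omega$ is a matrix of rational 1-forms. If $J_m$ is a nonzero scalar, then $J_m=c_mP^{1/e}$ with constants $c_m$, a rational function $P$ and an integer $e\geq1$.*

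**Proof.** Express $J_m$ through row $m$ and column $0$. Let $l>0$ be the largest number such that some $J_m$ depends on $u_{0,m+l}$. The relation $J_m=\mathcal AJ_{m-1}$ shows that no such $l$ exists. Negative $l$ are excluded in the same way.

We have $J_k=\mathcal A_kJ_0$ with $\mathcal A_k$ rational and invertible. Take row $k$ and column $0$ as coordinates and differentiate with respect to $u_{0,l}$, $l\neq k$. This gives equations
$$YJ_0=\mathcal BJ_0 ,$$
where $Y$ is a vector field on a fixed finite segment of row $0$. The coefficients are rational in that row and in the parameters $u_{0,j}$, $j\ne0$. Give the parameters all admissible values and add commutators, which produce equations of the same form.

If the resulting fields did not span the tangent space, the Frobenius theorem would give a nonconstant function annihilated by all of them. For every $k$ this would be a function of row $k$ alone, hence a first integral. So the fields span, and $dJ_0=\Omega J_0$. The construction is the same for every $m$.

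In the scalar case $\Omega$ is closed, so
$$\Omega=dR+\tfrac1e\,d\log P+\sum\lambda_i\,d\log P_i ,$$
with $R,P,P_i$ rational and $1,\lambda_1,\lambda_2,\dots$ linearly independent over $\mathbb Q$. Comparing residues in $T_2\Omega-\Omega=d\log\mathcal A$, we find that each $P_i'/P_i$ is constant, and then that $R'-R$ is constant. There are no first integrals, so $P_i$ and $R$ are constant. ∎

**Singular steps.** Denote the columns $0,1,2$ by $x_m,y_m,z_m$, and regard the $x_m$ as independent variables. The solutions $y=(y_m)$ of
$$F(x_m,y_m,x_{m+1},y_{m+1})=0,\qquad y_m\in\mathbb P^1, \tag{5}$$
form a projective line $\Lambda$. Fix a solution $y$ that is algebraic in the $x_m$. Let $s$ be an affine coordinate on $\Lambda$ vanishing at $y$.

For generic $s$, equation (1) defines a Möbius map $z_m\mapsto z_{m+1}$, which we call *step $m$*. A step, or a composition of steps, is *regular* if it has an invertible limit as $s\to0$. Otherwise it is *singular*.

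**Theorem 1.** *Let a nondegenerate polylinear equation (1) have no first integrals in the $n$-direction, and let it have a symmetry with $K=K_+\ge1$.*

*(i) There are a rational function $P$ of a row and an integer $e\geq 1$ such that*
$$T_2P/P=\mathrm{const}\cdot\big(f_y/T_1^Kf_y\big)^e .$$

*(ii) If a solution $y$ of (5) has finitely many singular steps, then the composition of the steps over any interval containing them is regular.*

Part (i) is the conservation law of [7], with the added information that $P$ is rational. Part (ii) does not involve $K$.

**Proof.** *Analytic continuation of the symmetry.* Put $E_m=G_{2-K,m}$ and $H_m=G_{1-K,m}$. After a translation in $n$, some $E_m$ depends on $z_m$. When the columns $n\le0$ are fixed, $E_m$ is a function of $(y_m,z_m)$ and $H_m$ is a function of $y_m$. Equation (4) reads
$$E_{m+1}=\rho_mE_m+\mu_mH_m+\nu_mH_{m+1}, \tag{6}$$
where $\rho_m,\mu_m,\nu_m$ are the appropriate values of $f_y,f_x,f_{x'}$.

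For $g_m=\partial E_m/\partial z_m$ we obtain
$$g_{m+1}\,dz_{m+1}=\rho_m\,g_m\,dz_m .$$
Lemma 1 gives $g_m=c_mP^{1/e}$, which proves (i). The same argument applies one column to the left. It shows that the forms $dH_m$ on $\Lambda$ are algebraic and are constant multiples of one another.

Let $J_m$ consist of the partial derivatives of $E_m$ and $H_m$ with respect to $y_m,z_m$ of orders $1,2,3$. If $K=1$, omit $\partial_yE_m$ and $\partial_y^2E_m$. We claim that $J_m$ satisfies the hypotheses of Lemma 1.

For $K\ge2$ this follows from the chain rule, since the coefficients in (6) are constant on $\Lambda$. For $K=1$, the coefficients $\mu_m,\nu_m$ are polynomials of degree at most two in $y_{m+1}$, and $\rho_m=dy_{m+1}/dy_m$. The claim then follows from the classical identity
$$\partial_{y'}^3(\rho E)=\rho^{-2}\,\partial_y^3E$$
for a Möbius change $y\mapsto y'$ with derivative $\rho$. In both cases the calculation can be reversed, so the matrix is invertible.

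By Lemma 1, all the $E_m$ continue analytically in $(y_m,z_m)$ along paths avoiding one algebraic hypersurface $\mathcal D$ in the variables of a row. We include the zeros and poles of $P$ in $\mathcal D$.

*Distant rows are in general position.* We may assume that $y$ has a singular step. Extend $T_2$ to algebraic functions of the columns $n\le0$. The sequence $m\mapsto T_2^{-M}y_{m+M}$ solves (5), and its singular steps are those of $y$ translated by $-M$. These solutions are therefore distinct, and so are the points $T_2^{-M}y_M$. Hence, for any finite set $\mathcal S$ of algebraic functions,
$$y_M\notin T_2^M\mathcal S\quad\text{for all large }|M|. \tag{7}$$

First take for $\mathcal S$ the zeros and poles of $dH_0$, if this form is nonzero. Since the $dH_m$ are proportional, every $H_m$ continues analytically to $s=0$.

Next take for $\mathcal S$ the point $\infty$ together with the values of $y_0$ at which $\mathcal D$ contains the whole $z_0$-line, or at which two points of the divisor of $P\,(dz_0)^e$ merge. Choose $M$ so that (7) holds for $\pm M$ and all singular steps lie between these rows. Then fix the columns $n\le0$ at generic values.

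*Confinement.* Put $\Theta_m=E_m/\psi_m$, where $\psi_{m+1}=\rho_m\psi_m$. We take $\psi_m$ constant on $\Lambda$ if $K\ge2$, and $\psi_m=dy_m/ds$ if $K=1$. In either case $\mu_m/\psi_{m+1}$ and $\nu_m/\psi_{m+1}$ are polynomials in $s$.

Let $\mathcal M_s$ be the map $z_{-M}\mapsto z_M$. Summing (6) and continuing analytically, we get
$$\Theta_M(s,\mathcal M_sz)=\Theta_{-M}(s,z)+h(s), \tag{8}$$
with $h$ analytic at $0$. For generic $z$, the right side is analytic at $s=0$ and has nonzero $z$-derivative there.

Suppose that $\mathcal M_s$ is singular. Then $\mathcal M_sz$ tends to a point $z_*$ independent of the generic point $z$. By the choice of $M$, there is a coordinate $\zeta$ centred at $z_*$ for $s=0$ and analytic in $s$, such that
$$\partial_\zeta\Theta_M=\zeta^{\lambda-1}U(s,\zeta),\qquad \lambda\in\mathbb Q,\quad U(0,0)\ne0,$$
with $U$ analytic. At the point $\mathcal M_sz$ we have $\zeta=s^j\kappa(s,z)$, where $j\ge1$ and $\kappa(0,z)\neq0$.

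If $\lambda>0$, the $z$-derivative of the left side of (8) tends to zero. If $\lambda\le0$, integrate from a fixed small $\zeta\neq0$, where $\Theta_M$ is analytic in $s$. This shows that the left side tends to infinity. Both conclusions contradict (8). ∎

**The use of Theorem 1.** Under properties 1–3 the theorem applies to the right, to the left, upwards and downwards. We state its consequences for the first direction. When we work to the left, $y$ is the independent column, $x$ is the chosen solution, and the steps act on column $-1$, denoted by $v$.

As in the study of singular solutions in [12], we use the forms of bidegree $(2,2)$
$$k(x,x')=F_yF_{y'}-FF_{yy'},\qquad \tilde k(y,y')=F_xF_{x'}-FF_{xx'} .$$
Step $m$ can be singular only if $k(y_m,y_{m+1})=0$. If this equality holds and the point $(y_m,y_{m+1})$ is nonconstant, the step is singular.

Call step $m$ *special* if $(y_m,y_{m+1})$ lies on a curve in $\mathbb P^1\times\mathbb P^1$ with constant coefficients. Singular steps are special. An irreducible curve is *proper* if neither coordinate is constant on it. A constant value $y_0$ is *isolated* if both $y_{-1}$ and $y_1$ depend on $x_0$.

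**Lemma 2.** *Let (1) have properties 1–3.*

*(a) If step $i$ is special, $j>i$, and $y_j$ is not a function of $x_j$ alone, then no step $l\ge j$ is special. The reflected statement also holds.*

*(b) At an isolated constant $y_0$, the composition of steps $-1$ and $0$ is regular. In particular, it is impossible for exactly one of them to be singular.*

*(c) Suppose that a proper component of $k=0$ meets the curve $F(x,\cdot,x',\cdot)=0$ at a nonconstant point. Then this point depends on only one of $x,x'$, and the component lies in $\tilde k=0$.*

*(d) Suppose that (1) has the form $\varphi(y,y')=\psi(x,x')$. Let $\mathcal P,\mathcal Q$ be the pencils of level curves of $\varphi,\psi$. Then $\mathcal P\ne\mathcal Q$. A proper member of one pencil that corresponds to a reducible member of the other belongs to both. A constant $y_0$ is isolated unless it is a coordinate of a base point of $\mathcal P$.*

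**Proof.** At a special step $i$, the values $y_i,y_{i+1}$ are algebraic in $x_i,x_{i+1}$. Hence $y_j$ is a function of $x_i,\dots,x_j$. A special step $l\ge j$ would also make it a function of $x_j,\dots,x_{l+1}$. This proves (a), and (b) follows from Theorem 1.

In (c), take the intersection point as $(y_0,y_1)$. Step $0$ is singular, so there is another special step, say above it. By (a), $y_1$ depends only on $x_1$. The same holds for $y_0$, since the component is proper. Thus $F(x,y_0,x_1,y_1)$ vanishes identically in $x$, and $\tilde k(y_0,y_1)=0$.

In (d), equality of the pencils would make $\varphi$ yield a first integral. Any nonconstant function of $\psi$ depends on both $x$ and $x'$. This gives the last assertion and, together with (c) in both directions, the assertion about members. ∎

We shall use (b) upwards in the following form, called the *row test*. Suppose that the map $x'\mapsto y'$ degenerates identically for $x=r$, but not for $y=r$. Then, on setting $u_{0,1}=r$, at least one of $u_{\pm1,1}$ must be independent of $u_{0,0}$.

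**First integrals.** The next criterion is related to the Laplace invariant test of Adler and Startsev [13].

**Lemma 3.** *Let (1) have a solution on which all four first derivatives of $F$ are nonzero. Suppose that its linearization, after rescaling the perturbation, is*
$$(T_1-\pi_m)\,\eta_{n,m+1}=c_m\,(T_1-\omega_m)\,\eta_{n,m},\qquad \pi_i\ne\omega_j\ \text{ for all } i,j. \tag{9}$$
*Then corresponding finite segments of two sufficiently distant rows have independent differentials at this solution. The same holds for columns. In particular, (1) has no first integrals.*

**Proof.** Equation (9) has the solutions
$$\eta_{n,m}=S^nR_m(S),\qquad R_m=\prod_{j=0}^{m-1}c_j\frac{S-\omega_j}{S-\pi_j}.$$
There are no cancellations, so $R_m$ has degree $m$ and the $R_m$ are linearly independent.

Take segments indexed by $0,\dots,l$, at distance $M>l$. A linear relation between the rows gives $P_0(S)=P_M(S)R_M(S)$ with polynomials of degree at most $l$. Both polynomials must vanish.

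A relation between the columns gives $\sum a_mR_m=S^M\sum b_mR_m$. After clearing denominators, both sums become polynomials of degree at most $l$. Hence both vanish, and $a_m=b_m=0$.

Independence persists at a generic solution, where a first integral would contradict it. ∎

## 3. Results

### 3.1. Classification theorem

**List 2 (equations (2) with symmetries in both directions and no first integrals).**

1. $x'(1-y')=q\,y(1-x)$, where $q$ is a root of unity.

2. $y'-x'-c=(y'-qy-d)(1-x'+qx+d)$, where $q$ is a root of unity, and $c=d=0$ if $q\ne1$.

3. $x'y'+b\,xy+c\,xx'=0$, where $bc\ne0$.

4. $xy'+x'y+b_1x'y'+b_2xy+c\,xx'=0$, where $c\neq0$ and $(b_1,b_2)\ne(0,0)$.

5. $(y'+d)(x+1)x'=q\,(x'+d)(y+1)x$, where $dq\neq0$ and $d\ne q^j$ for all $j\in\mathbb Z$.

6. $y'(x-x')-y(x+x')+1=0$.

7. $xy+x'y'+\varepsilon\,x'y=1$, where $\varepsilon=\pm1$.

8. $xy+x'y'+x'y+x'+y=0$.

**Theorem 2.** *An equation (2) has the properties of List 1 if and only if an affine change of $u$, possibly combined with the reflection $m\to-m$, brings it to an equation of List 2.*

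**Theorem 3.** *Consider equations 1 and 2 with an arbitrary $q\ne0$. Every symmetry satisfies $q^{L_+}=q^{L_-}=1$. If $q$ is a primitive $N$-th root of unity, there is a symmetry with $L_+=L_-=N$.*

**Remark.** The list of [1] consists of equations 1 and 2 with $q=1$, equations 3 and 4, and the discrete Burgers equation 5 with a weaker restriction on its parameters. Theorem 2 proves that the first five equations of that list have no first integrals, as expected in [1]. It also gives the exact exceptional set for the Burgers equation. By Theorem 3, no classification at bounded order can produce all of List 2.

Equation 1 is the series of [4], where Theorem 3 was obtained for orders up to three. Its version with periodic coefficients was considered in [14]. Equation 2 is a potential form of equation 1, and related modifications of the series are constructed in [5]. Equation 6 comes from [1]. Equations 7 and 8 come from [3], up to $u\to(-1)^mu$ and reflection. Our contribution is the completeness of the list, together with the statements on orders and first integrals.

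The proofs occupy the rest of Section 3. In Sections 3.2 and 3.3 we assume the properties of List 1, and use affine changes and reflection freely. We write $a=-B/A$, and note that $k=AB$.

For fixed $x,x'$, equation (2) is a line of slope $a$ in the $(y,y')$-plane. We treat $A,B,C$ as forms of bidegree $(1,1)$, so their factors may lie at infinity. The *rank* of the equation is the dimension of their span. By nondegeneracy it is two or three.

### 3.2. Equations of rank two

The lines form a pencil $\mathcal P$, and Lemma 2(d) applies. Its centre $O$ is $(0,-1)$, $(0,0)$, or a point at infinity.

#### Case 1: $y'+1=a(x,x')\,y$

The steps are $z_{m+1}=a_mz_m-1$, where $a_m=a(y_m,y_{m+1})$. Proper components of $AB$ are lines through $O$.

A finite constant $y_0=p\neq0,-1$ is isolated, and
$$z_1=a_0a_{-1}z_{-1}-1-a_0 .$$
Hence $x-p$ and $x'-p$ can enter $a$ only through the factor $(x-p)/(x'-p)$.

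For $(y_0,y_1)=O$, only steps $-1,0,1$ can be singular, and
$$z_2=a_1a_0a_{-1}z_{-1}-1-a_1(1+a_0).$$
Let $j_m$ be the order of $a_m$ at $s=0$. Then $j_{-1}$ and $j_1$ are the exponents of $x'$ and $x+1$ in $a$, while $j_0$ counts the lines through $O$ with their signs. Regularity requires that $j_{-1}+j_0+j_1=0$ and that $a_1(1+a_0)$ be finite.

The triple $(0,-1,1)$ reduces to $(-1,1,0)$ by $m\to-m$, $u\to-1-u$. Since $\mathcal P\ne\mathcal Q$, the following possibilities remain.

| $(j_{-1},j_0,j_1)$ | $a$, up to a constant factor $\kappa$ |
|---|---|
| $(0,0,0)$ | $\dfrac{x-p}{x'-p}$, $\quad\dfrac{(x-p)(x'+1)}{(x'-p)\,x}$ |
| $(-1,0,1)$ | $\dfrac{x+1}{x'}$, $\quad\dfrac{(x+1)(x'+1)}{xx'}$ |
| $(1,0,-1)$ | $\dfrac{x'}{x+1}$, $\quad\dfrac{x'(x-p)}{(x+1)(x'-p)}$ |
| $(-1,1,0)$ | $\dfrac{x}{x'}$, $\quad\dfrac{x'+1+\lambda x}{x'}$ with $\lambda\ne0$ |

In the third row $a_0$ must tend to $-1$. This fixes $\kappa$. It also excludes $xx'/((x+1)(x'+1))$, whose limit at $O$ depends on the direction.

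The second entry of the first row gives equation 5, with $dq\ne0$. The first entry of the second row gives equation 1, with $q\neq0$. We examine the other entries.

**(a)** Let $a=\kappa(x-p)/(x'-p)$, now allowing $p=0$. To the left the steps are
$$v'-p=\kappa\frac{x}{x'+1}(v-p).$$
One of the constants $0,-1$ differs from $p$. It is isolated and has exactly one singular step, which is impossible.

**(b)** Let $a=\kappa(x+1)(x'+1)/(xx')$. With $w=1+1/v$, the steps to the left are $ww'=(x'+1)/(\kappa x)$. At the isolated constant $x_0=\infty$ we get $w_1/w_{-1}\to0$, which is impossible.

**(c)** Both entries of the third row have the form
$$a=\frac{\xi(x')}{\xi(x)+1},\qquad \xi(t)=\frac{(1+\nu)t}{1-\nu t}.$$
The function $h=y+\xi(x)+1$ satisfies $h'=ah$. It follows that
$$W=\frac{(1-\nu y)\,h\,T_1h}{y(y+1)}$$
satisfies $W'=(1+\nu)W$ and yields a first integral.

**(d)** Let $a=\kappa(x'+1+\lambda x)/x'$. The reducible member $1+\lambda x=0$ of $\mathcal Q$ corresponds to the line $y'+1=\kappa y$. This line must belong to $\mathcal Q$, so $\kappa=-\lambda$. The equation becomes
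$$x'(y'+1+\lambda y)+\lambda y(1+\lambda x)=0 .$$
Apply the row test with $r=-1/\lambda$. The value $u_{1,1}$ always depends on $u_{0,0}$, while
$$u_{-1,1}=-\frac{\lambda u_{0,0}(1+\lambda u_{-1,0})}{1-\lambda^{-1}+\lambda u_{0,0}} .$$
Thus $\lambda=1$, and we obtain equation 8.

#### Case 2: $y'=a(x,x')\,y$

Proper components of $AB$ are lines through the origin. For $p\ne0,\infty$, Lemma 2(b) shows that the exponents of $x-p$ and $x'-p$ in $a$ add up to zero.

Suppose that there is a proper component. Since $\mathcal P\neq\mathcal Q$, reflection and $u\to1/u$ reduce $a$ to $\kappa(x+\lambda x')$. To the left the steps are $\kappa(v+\lambda v')=x'/x$. The isolated constant $x_0=0$ has exactly one singular step, which is impossible.

Otherwise $a=\theta_0(x)\theta_1(x')$ with Möbius functions satisfying $\theta_0(t)\theta_1(t)=\kappa t^j$. If $j=0$, then $y/\theta_1(x)$ yields a first integral. If $j=\pm2$, property 4 fails. If $j=\pm1$, scaling and reflection give
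$$a=\kappa\Big(x\,\frac{x'-1}{x-1}\Big)^{\pm1}.$$
With $w=1/(v-1)$, the steps to the left are $w'=b\,(w+1)$, where $b=(\kappa x/x')^{\pm1}$. At the base point $(x_0,x_1)=(0,\infty)$ only steps $-1,0,1$ are singular, and the orders of $b$ are $\pm(-1,2,-1)$. The free term $b_1b_0b_{-1}+b_1b_0+b_1$ of their composition has a pole. So Case 2 contributes nothing.

#### Case 3: $y'-\lambda y=-C/A$

**(a)** Let $A$ be constant. The equation is nonlinear, so its right side is $\kappa(x-r)(x'-r')+\mu$ with $\kappa\ne0$. The line $y'-\lambda y=\mu$ corresponds to a reducible member of $\mathcal Q$ but does not belong to $\mathcal Q$. This contradicts Lemma 2(d).

**(b)** Let $A$ be reducible and nonconstant. All finite constants are isolated, so after a translation $A=xx'$. Write the right side as $c_1+c_2/x+c_3/x'+c_4/(xx')$. Regularity at $y_0=0$ requires
$$\lambda(c_3+c_4/y_{-1})+c_2+c_4/y_1=0 .$$
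The values $y_{\pm1}$ are independent, so $c_4=0$ and $c_2=-\lambda c_3$. Then $y-c_3/x$ yields a first integral.

**(c)** Let $A$ be proper. It belongs to $\mathcal P$, and the equation takes the form
$$(y'-\lambda y-\mu)(x'-\lambda x-\mu)=D(x,x').$$
A reducible member $D-tA$ of $\mathcal Q$ corresponds to the line $y'-\lambda y-\mu=t$, which must then belong to $\mathcal Q$. The pencils already share $A$, so $t=0$.

Thus $D$ is the only reducible member. Consequently $D=\kappa(x-r)(x'-r')$ with $(r,r')$ on $A=0$. This point is finite because $\mathcal P\ne\mathcal Q$. Translate so that $r=0$, and hence $r'=\mu$.

The map $x'\mapsto y'$ degenerates at $x=0$ and not at $y=0$. For $u_{0,1}=0$, the value $u_{-1,1}$ depends on $u_{0,0}$, and
$$u_{1,1}=\lambda u_{1,0}+\mu+\frac{\kappa\mu\,u_{0,0}}{\lambda u_{0,0}+\mu}.$$
The row test gives $\mu=0$. We obtain equation 4 with $b_1b_2=1$.

### 3.3. Equations of rank three

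The curve $\tilde k=0$ consists of the points $(y,y')$ for which the form $Ay'+By+C$ is reducible. It is a plane section of the smooth quadric of reducible forms. Hence it is a smooth conic if $A,B,C$ have no common zero, and a pair of distinct lines otherwise.

In the first case, Lemma 2(c) applied to the left shows that the conic lies in $AB=0$. Its equation then contains neither $y^2$ nor $y'^2$. This means that both $A$ and $B$ are reducible, which is a contradiction.

So there is a common zero $(r,r')$. The forms $(x-t)(x'-r')$ and $(x-r)(x'-t)$ correspond to points $p_1(t)$ and $p_2(t)$, which parametrize lines $\ell_1$ and $\ell_2$ bijectively. Equation (2) says that
$$(y,y'),\quad p_1(x),\quad p_2(x')\quad\text{are collinear.} \tag{10}$$
The only point of this line independent of $x'$ is $p_1(x)$, and the only point independent of $x$ is $p_2(x')$.

#### Case 4: $A$ or $B$ is irreducible

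By Lemma 2(c), each proper component of $AB$ is $\ell_1$ or $\ell_2$. After reflection, suppose that $\ell_2$ is such a component.

The solution with $(y_{-1},y_0)=p_2(x_0)$ has singular step $-1$. It must have another special step, which lies above step $-1$ by Lemma 2(a). Write $y_0=\alpha(x_0)$, where $\alpha$ is Möbius.

If step $0$ were not special, we would have $y_1=\eta(x_1)$ with $\eta$ nonconstant. Then $A\eta(x')+B\alpha(x)+C=0$. Considering the poles of $\alpha$ and $\eta$ shows that both $B$ and $A$ are reducible, contrary to assumption. So step $0$ is special, and $(y_0,y_1)=p_1(x_0)$.

It follows that, with $\xi=\alpha(x)$,
$$p_1(x)=(\xi,\beta(\xi)),\qquad p_2(x')=(\gamma(\xi'),\xi'),$$
where $\beta,\gamma$ are polynomials of degree at most one. Equation (10) becomes
$$\big(\xi-\gamma(\xi')\big)\,y'+\big(\xi'-\beta(\xi)\big)\,y=\xi\xi'-\beta(\xi)\gamma(\xi'). \tag{11}$$

After reflection we may assume that $\beta$ is nonconstant. Then $\ell_1$ is the graph of $\beta$, and $B=0$ is the graph of $\alpha^{-1}\beta\alpha$.

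If $\gamma$ is nonconstant, put $\sigma=\gamma^{-1}\neq\beta$. The curves $\ell_2$ and $A=0$ are the graphs of $\sigma$ and $\alpha^{-1}\sigma\alpha$. Hence conjugation by $\alpha$ either interchanges $\beta$ and $\sigma$ or fixes both.

If $\gamma$ is constant, translate so that $\gamma=0$. Then $\alpha$ commutes with $\beta$. The components of $A$ are $x=\alpha^{-1}(0)$ and $x'=\alpha^{-1}(\infty)$, and all finite nonzero constants are isolated. By Lemma 2(b), $\alpha$ preserves $\{0,\infty\}$.

**(a) Conjugation interchanges $\beta$ and $\sigma$.** Then it inverts $\beta\sigma^{-1}$. If this map is a translation, we can arrange that $\alpha=-t$, $\beta=qt+d$ and $\sigma=qt-d$.

Otherwise $\beta$ and $\sigma$ have different slopes, so $\alpha$ is not affine. It must interchange the fixed points of $\beta\sigma^{-1}$, and we can arrange that $\alpha=\kappa/t$ and $\beta=\gamma=bt$. The two equations are
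$$(d-y'+qy)(d-x'+qx)=2dq\,(x+y),$$
$$(x'-bx)y'+(x-bx')y=(1-b^2)\kappa .$$

Both are symmetric under exchange of the columns. Therefore $Z=u_{n+1,m}-u_{n-1,m}$ satisfies $Z'=aZ$. Also $a\,T_1a=\mathrm{const}\cdot h'/h$, with $h=x+y$ and $h=xy-\kappa$ respectively. Thus $h/(Z\,T_1Z)$ yields a first integral. These are Darboux integrable equations from [1].

In the remaining cases $\alpha$ commutes with $\beta$, and also with $\gamma$ if $\gamma$ is nonconstant.

**(b) $\alpha$ is not affine.** We may take $\alpha(\infty)=0$. Then $\beta$ and $\gamma$ fix $0$. If $\gamma\ne0$, one of $\beta,\sigma$ is not the identity, so in all cases $\alpha$ preserves $\{0,\infty\}$. Hence $\alpha=\kappa/t$ and $\beta=\pm t$, while $\gamma$ is $-\beta$ or $0$. Equation (11) gives equations 6 and 7 respectively.

**(c) $\alpha$ is affine and is not the identity.** If it is a translation, so are $\beta$ and $\gamma$, and we get equation 2 with $q=1$. Otherwise place its finite fixed point at $0$. All three maps are then homogeneous, and we get equation 4.

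**(d) $\alpha$ is the identity.** If $\ell_1$ and $\ell_2$ are parallel, normalize them to $y'=qy+d+1$ and $y'=qy+d$, with $d=0$ when $q\neq1$. This gives equation 2, with $q\ne0$.

Otherwise the lines meet at the finite point $(r,r')$. The map $x'\mapsto y'$ is the projection of $\ell_2$ from $p_1(x)$ onto the vertical line with abscissa $y$. It degenerates for $x=r$ and not for $y=r$.

Suppose that $r\ne r'$, and put $u_{0,1}=r$. Then $u_{1,1}$ depends on $u_{0,0}$ because $p_2(r)\notin\ell_1$. The value $u_{-1,1}$ depends on $u_{0,0}$ because $\ell_1$ is not the line $y'=r$. This contradicts the row test. So $r=r'$, and a translation gives equation 4.

#### Case 5: $A$ and $B$ are reducible

Now $\tilde k$ contains neither $y^2$ nor $y'^2$. Either one of $\ell_1,\ell_2$ is at infinity, or one is horizontal and the other vertical. Every singular step involves a constant value $y_m$. Below, $X_0$ and $X_1$ denote Möbius functions.

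**(a) One line, say $\ell_1$, is at infinity.** Then $a$ is a Möbius function of $x$ alone. If $y_i$ is a finite constant, each $y_j$ with $j>i$ depends on $x_j$. So a finite solution contains at most one constant. Take for $y_0$ a finite zero or pole of $a$. The product of the slopes $a_m$ then has a zero or a pole, contrary to Theorem 1.

**(b) $\ell_1$ is horizontal.** The equation is
$$X_0(x)(y-\mu)+X_1(x')(y'-\lambda)=1 .$$
Apply Lemma 2(d) with rows and columns interchanged. The curves $X_0(x)(y-\mu)=1$ and $X_1(x)(y-\lambda)=1$ belong to both pencils, so they coincide. Write this curve as $y=\xi(x)$. The pencils differ, so $\lambda\ne\mu$, and the equation becomes
$$(y-\xi(x))(y'-\xi(x'))=(y-\mu)(y'-\lambda).$$

With $w=x-\xi(v)$, the steps to the left are $ww'=(x-\mu)(x'-\lambda)$. Choose $x_0\in\{\lambda,\mu\}$ with $\xi(x_0)\ne\infty$. Either this constant is isolated, or it belongs to a pair of neighbouring constants with $\xi$-values $\mu,\lambda$. By Lemma 2(a) there are no further constants.

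Up to a finite nonzero factor, a composition of an even number of steps covering these constants multiplies $w$ by
$$\prod_m\Big(\frac{x_m-\mu}{x_m-\lambda}\Big)^{\pm(-1)^m}.$$
Neighbouring constants are distinct, so the zero or pole at $x_0$ cannot cancel. This is impossible.

**(c) $\ell_1$ is vertical.** The equation is
$$X_0(x)(y'-\lambda)+X_1(x')(y-\mu)=1 .$$
Every finite constant is isolated. Hence $X_1/X_0$ has no finite zeros or poles, and we may write $X_0=\xi$, $X_1=b\xi$.

The change $u\to\xi(u)$, $n\to-n$ gives an equation of the same type. Applying the preceding conclusion to it, we find $\lambda=\mu$. After a translation,
$$\xi(x)\,y'+b\,\xi(x')\,y=1. \tag{12}$$

Suppose that the zero $p$ of $\xi$ is finite. Regularity at $y_0=p$ requires $b\,\xi(y_1)=\xi(y_{-1})$, where
$$y_1=\frac{1-bp\,\xi(x_1)}{\xi(x_0)},\qquad y_{-1}=\frac{1-p\,\xi(x_{-1})}{b\,\xi(x_0)} .$$
Thus $p=0$ and $b\,\xi(bt)=\xi(t)$. Writing $1/\xi(t)=\kappa/t+\nu$, we get $b^2=1$ and $b\nu=\nu$. Then
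$$W=\frac{y}{\xi(x)}-\frac{b\kappa^2\xi(v)+\kappa\nu}{x}$$
satisfies $W'+bW=\nu^2$ and yields a first integral.

Therefore $\xi(\infty)=0$. The same argument for the transformed equation gives $\xi(0)=\infty$. So (12) is equation 3.

We have now reduced the problem to the eight forms in List 2. The restrictions on $q$ in equations 1 and 2, and on $d$ in equation 5, remain to be derived.

### 3.4. First integrals

We apply Lemma 3. In equation 2 with $q=1$, the substitution $u\to u+cn+dm$ removes $c$ and $d$. In equation 7, the substitution $u\to(-1)^mu$ changes the sign of $\varepsilon$. From now on we take $c=d=0$ in the former and $\varepsilon=1$ in the latter.

For equations 1 and 2, with any $q\neq0$, choose $\nu\neq0$ so that no number $1/(\nu q^m)$ lies in $[0,4]$. Define $\mu_m$ and $w_m$ by
$$\frac{(1+\mu_m)^2}{\mu_m}=\frac1{\nu q^m},\qquad |\mu_m|>1,\qquad w_m=\frac1{1+\mu_m}. \tag{13}$$
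Then $w_m(1-w_m)=\nu q^m$. The required solutions and the coefficients in (9) are as follows.

| Equation | $u_{n,m}$ | $\pi_m$ | $\omega_m$ |
|---|---|---|---|
| 1 | $w_m$ | $\mu_{m+1}$ | $1/\mu_m$ |
| 2 | $U_m+n\nu q^{m-1}$, where $U_{m+1}=qU_m+w_m$ | $\mu_m$ | $1/\mu_m$ |
| 3 | $\kappa^nt^m$ | $b/t^2$ | $1/\pi_m$ |
| 4 | $\kappa^nt^m$ | $\dfrac{t+b_2}{t(1+b_1t)}$ | $1/\pi_m$ |
| 6 | $4/5$ for even $m$, $3/5$ for odd $m$ | $7(-1)^m$ | $-1/\pi_m$ |
| 7 | $1/\sqrt3$ | $-2$ | $-1/2$ |
| 8 | $-2/3$ | $-1/2$ | $-2$ |

For equations 3 and 4, $t$ is generic, $\kappa$ is determined by the equation, and $\eta=\delta u/u$. In every case $\pi_i\ne\omega_j$ for all $i,j$, so there are no first integrals.

For equation 5 with $d\neq1$, take the $m$-independent solution given by
$$\frac{u_{n,m}+d}{u_{n,m}+1}=\nu q^n,$$
with generic $\nu$. Its linearization is (9) with $n$ and $m$ interchanged, where $\pi_n=\nu q^{n+1}$ and $\omega_n=\nu q^n/d$. Hence there are no first integrals unless $d$ is an integer power of $q$.

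For the converse we use the Hopf–Cole substitution [1]. Equation 5 is the compatibility condition of
$$T_1V/V=x,\qquad T_2V/V=q^n(x+1)/(x'+d),$$
and $V$ satisfies $(T_1+d)T_2V=q^n(T_1+1)V$.

- If $d=q^l$ with $l\ge1$, then $U=\prod_{j=1}^{l}(T_2-q^{n-j})V$ satisfies $T_1U=-d\,U$. So $T_2U/U$ is a first integral in the $m$-direction.
- If $d=q^{-l}$ with $l\ge0$, then $U=\prod_{j=0}^{l}(T_1+q^{-j})V$ satisfies $T_2U=q^{n+l}U$. So $q^{-m}T_1U/U$ is a first integral in the $n$-direction.

The restriction on equation 5 is therefore exact. Darboux integrable Burgers type equations with integrals of high order were constructed earlier in [15].

### 3.5. Generalized symmetries

**Proof of Theorem 3: necessity.** Let $L=L_+\ge1$. By Section 3.4 there are no first integrals. Theorem 1(i), applied upwards, gives a rational function $P$ of a column and a constant $c_0$ such that
$$T_1P/P=c_0\,\big(f_{x'}/T_2^Lf_{x'}\big)^e. \tag{14}$$

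Near the solutions in the table, $T_1^MP/P$ is analytic and nonzero. For large $M$, the arguments of $P$ and $T_1^MP$ are independent local coordinates, by Lemma 3. Hence $P$ itself is analytic and nonzero at every column of these solutions.

On such a solution $f_{x'}=\pi_m$. The values of $P$ form a geometric progression in $n$, by (14). They are also a rational function of $n$, so they are constant.

Thus, for a fixed $m$, the quantity $(\mu_{m+L}/\mu_m)^e$ does not depend on $\nu$. There is consequently a constant $\kappa$ with $\mu_{m+L}=\kappa\mu_m$ for infinitely many $\nu$. By (13),
$$q^L(1+\kappa\mu)^2=\kappa(1+\mu)^2$$
identically in $\mu$. Hence $\kappa=1$ and $q^L=1$.

Up to an affine change, reflection replaces $q$ by $1/q$ in both equations. This gives the assertion for $L_-$.

**Proof of Theorem 3: construction.** We use the classical idea of squared eigenfunctions, writing the Volterra spectral problem and its Darboux transformation in Riccati form.

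Let $u$ solve equation 2 and put $w=u'-qu$. Subscripts $0,1$ now refer to the columns $n,n+1$. The equation has the two equivalent forms
$$y'-x'=w_1(1-w_0),\qquad q(y-x)=w_0(1-w_1). \tag{15}$$
Thus $w$ solves equation 1, and every generic solution of equation 1 arises in this way.

Put $\theta=q^m$ and consider
$$\theta\,r_0(1-r_1)=w_0(1-w_1), \tag{16}$$
$$\theta\,(r-w)\,r'=(1-w)(\theta r-w). \tag{17}$$
On the next row, (16) reads $\theta r_0'(1-r_1')=w_1(1-w_0)$.

For $\theta\ne1$, relation (17) is an invertible Möbius map carrying solutions of (16) to solutions on the next row. Indeed, with $\kappa=\theta r_0/w_0=(1-w_1)/(1-r_1)$, we have
$$r_0'=(1-w_0)\frac{\kappa-1}{\kappa-\theta},\qquad 1-r_1'=\frac{w_1}{\theta}\,\frac{\kappa-\theta}{\kappa-1}.$$

Let $q$ be a primitive $N$-th root of unity. For each $m$ divisible by $N$, put $r=w$ on row $m$ and $\bar r'=1-w$ on row $m+1$. Both choices solve (16). Within each block of rows $m+1,\dots,m+N$, extend $\bar r$ upwards and $r$ downwards by (17).

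We obtain two solutions of (16) on every row, each a rational function of a column. They are distinct, since $r$ depends on the value of $w$ in the top row of the block and $\bar r$ does not. Put
$$E=\frac1{r-\bar r},\qquad \Phi=r(1-\bar r)E .$$
We claim that
$$\theta(\Phi_1-\Phi_0)=w_0(1-w_1)(E_1-E_0),\qquad \theta(\Phi'-\Phi)=w(1-w)(E'-E). \tag{18}$$

For the first identity, let $\tau=r_0(1-r_1)=\bar r_0(1-\bar r_1)$. Then $\Phi_0=r_0E_0-\tau E_1$ and $\Phi_1=r_0E_0-\tau E_0$.

For $\theta\ne1$, the second identity follows from
$$E'=\frac{\theta(r-w)(\bar r-w)}{(1-\theta)w(1-w)}E,\qquad \Phi'=\frac{(\theta r-w)(1-w-\theta+\theta\bar r)}{\theta(1-\theta)}E .$$
For $\theta=1$, it follows from $\Phi=w+w(1-w)E$ and $\Phi'=w+w(1-w)E'$.

Consider the flow
$$\dot u=q^{m-1}\Phi,\qquad\text{for which}\qquad \dot w=w(1-w)(E'-E). \tag{19}$$
By (18),
$$q(\dot y-\dot x)=w_0(1-w_1)(E_1-E_0),\qquad \dot y'-\dot x'=w_1(1-w_0)(E_1'-E_0').$$
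The difference of these expressions is $\dot w_1-\dot w_0$. Substituting (19) and dividing by $w_1-w_0$, we obtain
$$E_1'-E_0'=(1-w_1)(E_1'-E_1)-w_0(E_0'-E_0).$$
This is exactly the logarithmic derivative of the first equation (15). Hence the flows (19) are symmetries of equations 2 and 1 respectively.

On the rows $1,\dots,N$, the functions $E$ and $\Phi$ involve only $w_{n,0},\dots,w_{n,N}$ and depend on both end values. Therefore both flows have $L_+=L_-=N$. ∎

**Completion of the proof of Theorem 2.** Necessity follows from Sections 3.2–3.4 and Theorem 3. For sufficiency, properties 1 and 4 are evident, and property 3 was proved in Section 3.4. It remains to give a symmetry with two positive orders in each direction, since their sum then has property 2.

For equations 1 and 2, the symmetries in the $m$-direction are (19). In the $n$-direction they are, respectively,
$$\dot u_{n,m}=q^{-m}u_{n,m}(1-u_{n,m})(u_{n+1,m}-u_{n-1,m}),$$
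$$\dot u_{n,m}=q^{-m}(u_{n+1,m}-u_{n,m})(u_{n,m}-u_{n-1,m}).$$
These are the modified and potential Volterra flows, and (15) verifies them directly.

For equations 3, 4 and 5, symmetries with all four orders equal to one are given in [1, List 2]. For equation 6, symmetries with $K_\pm=2$ and $L_\pm=1$ are given in [1, Section 3.2].

For equations 7 and 8 we use the second order symmetries of [3]. Below, $u_j$ means $u_{n+j,m}$ in the $t_1$-flow and $u_{n,m+j}$ in the $t_2$-flow. For equation 7 they are
$$\frac{du_0}{dt_1}=u_0(u_1u_0-1)(u_0u_{-1}-1)(u_2u_1-u_{-1}u_{-2}),$$
$$\frac{du_0}{dt_2}=\frac{u_0(u_0+u_1)(u_0+u_{-1})}{D_0}\Big(\frac1{D_1}-\frac1{D_{-1}}\Big),\qquad D_j=u_{j-1}+u_j+u_{j+1}.$$
For equation 8 they are
$$\frac{du_0}{dt_1}=u_0(u_0+1)(u_2u_1-u_{-1}u_{-2}),$$
$$\frac{du_0}{dt_2}=\frac{u_0(u_0+1)\Sigma_0\Sigma_{-1}}{\Delta_0}\Big(\frac{\Sigma_1}{\Delta_1}-\frac{\Sigma_{-2}}{\Delta_{-1}}\Big),$$
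where $\Sigma_j=u_j+u_{j+1}+1$ and $\Delta_j=\Sigma_{j-1}\Sigma_j-u_j(u_j+1)$. ∎

## 4. Conclusion

The results are as follows.

1. For any nondegenerate polylinear equation without first integrals, one symmetry of any positive order implies the confinement property of Theorem 1.
2. The equations (2) with the properties of List 1 form the eight families of List 2. The symmetry may have any order and any explicit dependence on $n,m$.
3. The listed equations have no first integrals of any order. The Burgers equation has one exactly when $d$ is an integer power of $q$. This answers the questions about first integrals raised after the classification theorem of [1].
4. In the two series, the least positive order of a symmetry in the $m$-direction equals the multiplicative order of $q$.

We have not classified the equations that possess first integrals, nor the full sixteen-parameter class (1). Theorem 1 and Lemmas 1–3 hold for that whole class.
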